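# Verification of Immediate Observation Population Protocols with and without Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an immediate observation (IO) population protocol, anonymous agents change their state by looking at the states of other agents. The protocol is well-specified if, from each input, all fair executions converge to one and the same answer.

Esparza, Ganty, Majumdar and Weil-Kennedy (*CONCUR*, 2018) placed the well specification problem for IO protocols between PSPACE and EXPSPACE. The problem was later shown to be PSPACE-complete by means of a cubic pruning theorem. The gap between PSPACE and EXPSPACE then reappeared for the more general IO protocols with unordered data, for which it was left open (van Bergerem et al., *ICALP*, 2024).

We prove that the problem is coNEXPTIME-complete for IO protocols with data. For IO protocols without data, we prove that an ill-specified protocol with $n$ states already fails on an input with at most $6n$ agents. This bound is optimal up to the constant factor, and it yields an algorithm running in time $2^{O(n)}$.

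## 1 Introduction

Population protocols [1] describe computation in a crowd of anonymous finite-state agents. Agents meet in pairs, and a meeting may change their states. Every state carries an output, 0 or 1, and the crowd answers by settling on a common output. A protocol is *well-specified* if, for every input, all fair executions settle on the same answer. Since inputs can be arbitrarily large, this is a property of infinitely many finite-state systems. It is decidable, but at least as hard as reachability in Petri nets [9].

In *immediate observation* (IO) protocols [2], only one of the two agents changes its state. Esparza, Ganty, Majumdar and Weil-Kennedy [10] proved that well specification of IO protocols is in EXPSPACE and is PSPACE-hard. Esparza, Jaax, Raskin and Weil-Kennedy [11, 12] subsequently obtained PSPACE-completeness. Their Pruning Theorem reduces a run of a protocol with $n$ states to $n^3$ agents, plus those one wishes to keep. It leads to counterexamples of polynomial size, which can be enumerated in time $2^{O(n\log n)}$.

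Blondin and Ladouceur [7] generalized the model by giving each agent a read-only datum, which can be compared for equality with the datum of another agent. Van Bergerem et al. [5] extended the EXPSPACE bound of [10] to IO protocols with data. They left open the exact complexity of well specification, which they located between PSPACE and EXPSPACE. For the broader problem of deciding emptiness of *generalized reachability expressions*, they proved membership in EXPSPACE and coNEXPTIME-hardness. A different generalization, in which agents are totally ordered, is studied in [6].

In this paper we improve the bounds for protocols with and without data. Our main result is that well specification of IO protocols with data is **coNEXPTIME-complete** (Theorem 17). This replaces both bounds of [5] and answers their question. We also close their second gap: emptiness of generalized reachability expressions is complete for alternating exponential time with polynomially many alternations (Corollary 19). For the original model the complexity class is already known, and we determine the size of counterexamples. **An ill-specified protocol with $n$ states fails on some input with at most $6n$ agents**, and $n$ agents can be necessary (Theorem 6).

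The linear bound comes from viewing a run as a network flow and minimizing its value. The result for data rests on a bound on the length of runs. Suppose that $N$ processes with $M$ local states each can see only $k$ features of one another. Then every reachable configuration is reachable in $N\cdot M^{O(k^3)}$ steps, although there may be $M^N$ configurations. The proof uses a stable matching to choose a few processes that stop early and let the others observe them.

Several ingredients come from earlier work. Parking an agent so that others can observe it is the flooding technique for disjunctive guarded protocols [3, 8], which gives linear cutoffs for other properties. Jančar and Valůšek [15] distinguish components with many and with few tokens in order to bound live markings of IO nets, and Section 3.2 makes a similar distinction. The use of stable matchings to cut paths at compatible points is known from proofs of Pym's linking theorem [13]. The small model property of Section 5.1 is due to [5] and builds on [12]. Our lower bound borrows the handshakes and the infectious error state from [10], and the idea of one datum per table position from [5].

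## 2 Immediate Observation Population Protocols

### 2.1 Preliminaries

A *multiset* on a finite set $Q$ is a mapping $C\colon Q\to\mathbb N$. Sums and comparisons are pointwise. We write $C(S)=\sum_{q\in S}C(q)$ and $|C|=C(Q)$, and $\mathrm{supp}(C)$ for the set of $q$ with $C(q)>0$. The multiset containing only $q$, once, is $\mathbf q$.

A *run* is a finite, possibly empty, sequence of consecutive steps. We write $C\xrightarrow{*}C'$ if a run leads from $C$ to $C'$. A *cycle at $C$* is a run from $C$ to $C$. For a set $\mathcal S$ of configurations, $pre^*(\mathcal S)$ consists of the configurations that can reach $\mathcal S$, and $post^*(\mathcal S)$ of those reachable from $\mathcal S$. A configuration $C$ is *bottom* if $C\xrightarrow{*}C'$ implies $C'\xrightarrow{*}C$.

### 2.2 Protocols without Data

An *IO protocol* consists of a set $Q$ of $n$ states, a set $I\subseteq Q$ of input states, an output mapping $O\colon Q\to\{0,1\}$, and a set of transitions $s\xrightarrow{o}d$ with $s,o,d\in Q$. Such a transition is written $(s,o)\mapsto(d,o)$ in [10]. We omit transitions with $s=d$, which do not affect well specification.

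A *configuration* is a multiset on $Q$ with at least two elements, called *agents*. It is *initial* if all agents are in $I$. The transition $s\xrightarrow{o}d$ is enabled at $C$ if $C\ge\mathbf s+\mathbf o$, and it leads to $C-\mathbf s+\mathbf d$.

### 2.3 Protocols with Data

In an *IO protocol with data* [5, 7], every transition also carries a guard, $=$ or $\ne$. A configuration assigns a multiset $C(x)$ on $Q$ to each datum $x$ of an infinite domain. The total number of agents is finite and at least two. An agent with datum $x$ can move from $s$ to $d$ by $s\xrightarrow{o}d$ under the following conditions:

- for the guard $=$, if $C(x)\ge\mathbf s+\mathbf o$;
- for the guard $\neq$, if $C(x)\ge\mathbf s$ and $C(y)\ge\mathbf o$ for some datum $y\ne x$.

An *unguarded* transition stands for two transitions, one with each guard. Protocols without data are the special case in which all transitions are unguarded.

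### 2.4 Well Specification

An execution is *fair* if it is finite and maximal, or if it is infinite and takes infinitely often each step enabled at a configuration that it visits infinitely often. It *stabilizes to $b$* if from some point on all agents have output $b$. An initial configuration is a *witness* if there is no $b$ to which all its fair executions stabilize. A protocol is *well-specified* if it has no witness, and *ill-specified* otherwise.

Let $\mathit{Has}_b$ be the set of configurations containing an agent with output $b$. Define
$$\mathit{Live}_b=\overline{pre^*\big(\overline{pre^*(\mathit{Has}_b)}\big)} .$$
These are the configurations from which $\mathit{Has}_b$ always remains reachable. The following characterization is standard [5, 10].

**Proposition 1.** *For an initial configuration $C$, the following are equivalent:*

1. *$C$ is a witness.*
2. *For both values of $b$, $C$ reaches a bottom configuration in $\mathit{Has}_b$.*
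3. *$C\in pre^*(\mathit{Live}_0)\cap pre^*(\mathit{Live}_1)$.*

*Proof.* Only finitely many configurations are reachable from $C$. A fair execution ends in a bottom strongly connected component and keeps visiting all of it. Every reachable bottom component arises in this way. So all fair executions stabilize to $1-b$ iff no reachable bottom configuration is in $\mathit{Has}_b$. This gives $1\Leftrightarrow2$. For $2\Leftrightarrow3$, every bottom configuration in $\mathit{Has}_b$ is in $\mathit{Live}_b$, and every configuration in $\mathit{Live}_b$ reaches such a bottom configuration. ∎

## 3 A Linear Cutoff for Protocols without Data

In this section we fix an IO protocol without data. We first show how to remove agents from a run, and then which agents of a bottom configuration have to be kept.

### 3.1 Thinning a Run

**Definition 2.** Let $t_1\dots t_T$ be a sequence of transitions, where $t_i$ is $s_i\xrightarrow{o_i}d_i$. A *replay* of it is a sequence $D_0,\dots,D_T$ of multisets such that, for every $i$, some $c_i\in\mathbb N$ satisfies
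$$D_{i-1}\ge c_i\mathbf s_i+\mathbf o_i\qquad\text{and}\qquad D_i=D_{i-1}-c_i\mathbf s_i+c_i\mathbf d_i .$$

Every run is a replay of its transitions, and every replay gives $D_0\xrightarrow{*}D_T$. An agent rests in $o_i$ during step $i$ even if $c_i=0$. So we may add further agents to a replay, called *passengers*, each following any path formed by a subsequence of $t_1\dots t_T$.

A set $S\subseteq Q$ is *closed* if, for every $i$, it contains both or neither of $s_i$ and $d_i$. For a multiset $L$, let $\|L\|=\sum_{q\in Q}\max\{1,L(q)\}$.

We use the min-flow max-cut theorem (see [4]). Suppose that a network with integer lower bounds and integer or infinite upper bounds on its edges has a feasible flow. Then the minimum value of a feasible flow is attained by an integer flow. It equals the maximum, over all vertex sets $X$ containing the source but not the sink, of the sum of the lower bounds of the edges leaving $X$ minus the sum of the upper bounds of the edges entering $X$.

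**Lemma 3.** *Let $C_0,\dots,C_T$ be a replay of $t_1\dots t_T$.*

*(a) If $S$ is closed, then there is a replay $D_0,\dots,D_T$ with $D_0\le C_0$ and $D_0(S)\le|S|$ such that each $D_i$ agrees with $C_i$ outside $S$.*

*(b) If $L\le C_0$, $L'\le C_T$ and $0\le j\le T$, then there is a replay $D_0,\dots,D_T$ with*
$$L\le D_0\le C_0,\qquad L'\le D_T\le C_T,\qquad \mathrm{supp}(D_j)\subseteq\mathrm{supp}(C_j),\qquad |D_0|\le\|L\|+\|L'\| .$$

*Proof.* In (a) put $L=L'=0$, and in (b) put $S=Q$. Build a network with a source, a sink, and vertices $(q,i)$ for $q\in S$ and $0\le i\le T$. It has the following edges:

- an *entry edge* from the source to $(q,0)$, with bounds $[L(q),C_0(q)]$;
- an *exit edge* from $(q,T)$ to the sink, with bounds $[L'(q),C_T(q)]$;
- a *waiting edge* from $(q,i-1)$ to $(q,i)$, with bounds $[1,\infty]$ if $q=o_i$ and $[0,\infty]$ otherwise;
- if $s_i\in S$, a *moving edge* from $(s_i,i-1)$ to $(d_i,i)$, with bounds $[0,\infty]$.

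In (b), delete the vertices $(q,j)$ with $C_j(q)=0$. The given replay defines a feasible flow. In particular, all deleted edges have lower bound 0. Conversely, an integer feasible flow defines a replay: let $D_i(q)$ be the flow through $(q,i)$ if $q\in S$, and $C_i(q)$ otherwise. The value of the flow is $D_0(S)$, so it remains to bound the minimum value.

Let $X$ attain the maximum in the min-flow max-cut theorem. No edge with upper bound $\infty$ enters $X$. So on any path of entry, waiting and exit edges the vertices of $X$ form a prefix, and at most one edge of the path leaves $X$.

In (a), the edges with a positive lower bound lie on $|S|$ such paths, one per state, and each path contributes at most 1. In (b), use two paths for each state $q$, one before layer $j$ and one after it. They contribute at most $\max\{1,L(q)\}$ and $\max\{1,L'(q)\}$, respectively. ∎

### 3.2 Bottom Configurations

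Let $C$ be bottom. Let $A(C)$ be the set of states occupied in some configuration reachable from $C$. Call a transition *active* if it is enabled at some configuration reachable from $C$. Consider the graph on $A(C)$ with an edge from $s$ to $d$ for every active transition $s\xrightarrow{o}d$.

Since $C$ is bottom, some cycle $\rho$ at $C$ takes all active transitions. In $\rho$ every state is entered as often as it is left, so every edge lies on a cycle of the graph. Hence the graph is a disjoint union of strongly connected parts, which we call the *components* of $C$. Each component holds a constant, positive number of agents. A component $S$ is *heavy* if $C(S)>2|S|$.

Apply Lemma 3(a) to $\rho^n$, once for each heavy component. We obtain the *skeleton replay* of $C$. It starts at some $Y\le C$ with $Y(S)\le|S|$ for every heavy $S$, and it agrees with $\rho^n$ outside the heavy components. Every simple path of the graph is a subsequence of $\rho^n$. So a passenger of this replay can travel to any state of its component.

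**Lemma 4.** *Let $C$ be bottom, and let $E$ be a multiset whose agents lie in heavy components of $C$. Then all configurations reachable from $C+E$ have their support in $A(C)$.*

*Proof.* Let $B$ be the union of the heavy components. We may assume $B\ne\emptyset$. The multiset $C-Y$ has more than $|S|$ agents in each heavy $S$, and we use them as passengers. For every $q\in B$, this shows that $C$ reaches a configuration $X_q$ that agrees with $C$ outside $B$, occupies all states of $B$, and has at least two agents in $q$.

It suffices to show that runs from $C+E$ take only transitions that are active for $C$. Suppose not, and let $s\xrightarrow{o}d$ be the first other transition in such a run. The steps before it keep all agents in their components. Choose $q\in B$, with $q=s$ if $s\in B$.

Starting from $X_q$, perform those earlier steps whose moving agent is outside $B$. The two runs agree outside $B$, and the new run keeps all of $B$ occupied, so all these steps are enabled. For the same reason, and by the choice of $q$, the transition $s\xrightarrow{o}d$ is enabled at the end. So it is active, a contradiction. ∎

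**Lemma 5.** *For every bottom configuration $C$ there is $L\le C$ with $|L|\ge2$ and $\|L\|\le3n$ such that every $D$ with $L\le D\le C$ reaches a bottom configuration $D'$ with $A(C)\subseteq A(D')$.*

*Proof.* Choose $L$ with $Y\le L\le C$ that has exactly $2|S|+1$ agents in each heavy component $S$. Outside the heavy components, $L$ agrees with $C$. So either $L=C$ or $|L|\ge3$. A component $S$ contributes at most $L(S)+|S|-1\le3|S|$ to $\|L\|$, and every other state contributes 1. Hence $\|L\|\le 3n$.

Let $L\le D\le C$. From $D$, perform the skeleton replay with $D-Y$ at rest, and then continue to any bottom configuration $D'$. Since $D\le C$, all transitions taken along the way, and all transitions active for $D'$, are active for $C$. So each component of $D'$ lies inside a component of $C$. Further, $D'(S)=D(S)>2|S|$ for every heavy component $S$ of $C$. By the pigeonhole principle, $S$ contains a heavy component $S'$ of $D'$.

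Now repeat this run from $C$. The additional agents $C-D$ lie in heavy components of $C$. During the skeleton replay, send those in $S$ to $S'$ as passengers, and let them rest afterwards. Thus $C\xrightarrow{*}D'+E$, where $E$ lies in heavy components of $D'$. Since $C$ is bottom, every state of $A(C)$ can be occupied from $D'+E$. Lemma 4, applied to $D'$, gives $A(C)\subseteq A(D')$. ∎

### 3.3 Bounding the Size of a Witness

**Theorem 6.** *Every ill-specified IO protocol without data and with $n$ states has a witness with at most $6n$ agents. For every $n\ge2$, there is such a protocol whose smallest witness has $n$ agents. Well specification can be decided in time $18^n\cdot n^{O(1)}$.*

*Proof.* Let $C$ be a witness. By Proposition 1 it reaches bottom configurations $C^0\in\mathit{Has}_0$ and $C^1\in\mathit{Has}_1$. Let $L^0$ and $L^1$ be given by Lemma 5.

Read backwards, a replay is again a replay, with each $s\xrightarrow{o}d$ replaced by $d\xrightarrow{o}s$. So the first run read backwards, followed by the second run, is a replay from $C^0$ through $C$ to $C^1$. Apply Lemma 3(b) to it, with lower bounds $L^0$ and $L^1$, and with $j$ the position of $C$. The multiset $D$ at position $j$ of the new replay satisfies
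$$2\le|D|\le6n,\qquad \mathrm{supp}(D)\subseteq I,\qquad D\xrightarrow{*}D^b\ \text{ with }\ L^b\le D^b\le C^b\quad(b=0,1).$$
By Lemma 5, $D^b$ reaches a bottom configuration in $\mathit{Has}_b$. So $D$ is a witness.

For the lower bound, take the states $1,\dots,n$, the input state $1$, and the transitions $i\xrightarrow{i}i+1$ for $i<n$. Only $n$ has output 1. The occupied states always form an interval $\{1,\dots,j\}$, so with fewer than $n$ agents all outputs remain 0. With $n$ agents the protocol can put one agent in each state. This configuration is terminal and contains both outputs.

Finally, there are at most $\binom{7n}{n}\le(7^7/6^6)^n<18^n$ configurations with at most $6n$ agents. Condition 3 of Proposition 1 can be evaluated on them by a constant number of graph searches. ∎

## 4 Reachability in Observation Systems

With data, witnesses may need exponentially many data, and then doubly exponentially many configurations have to be considered. We avoid exploring them by using the fact that different data see very little of one another.

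**Definition 7.** An *observation system* has a set $V$ of $N\geq 1$ processes and a set $F$ of $k\ge1$ *features*. Each process has its own set of at most $M$ local states, where $M\ge2$, and its own local transitions, labeled by elements of $F\cup\{\varepsilon\}$. Each local state *displays* a set of features. A configuration assigns a local state to each process. In a step, one process takes a local transition whose label is $\varepsilon$ or is displayed by another process.

A configuration of an IO protocol with data defines an observation system with $F=Q$. The processes are the data that occur in it. The local state of a datum is its multiset of agents, which displays its support. Transitions with guard $=$ get the label $\varepsilon$, and transitions with guard $\ne$ are labeled by the observed state. If no datum has more than $a$ agents, we can take $M=(a+1)^n$.

We fix an observation system and introduce some notation.

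- An *$A$-path*, for $A\subseteq F$, is a path of local transitions with labels in $A\cup\{\varepsilon\}$.
- For a run $\rho$, $V_a(\rho)$ is the set of processes that display $a$ at some configuration of $\rho$. We put $A(\rho)=\{a\mid V_a(\rho)\ne\emptyset\}$. In $\rho$, every process follows an $A(\rho)$-path.
- A set $H\subseteq V$ defines a subsystem, and $C|_H$ is the restriction of $C$ to it. A run of $H$ is also a run of the whole system in which the other processes rest.
- For configurations $X,X'$ of $H$, we write $X\Rightarrow_AX'$ if $H$ has a run from $X$ to $X'$ that contains a cycle during which every feature of $A$ is displayed.

Reversing all local transitions gives an observation system whose runs are the reversed runs.

### 4.1 Few Processes Can Serve All Others

**Lemma 8.** *Suppose that $C|_H\Rightarrow_AC'|_H$ and that every $p\notin H$ has an $A$-path from $C(p)$ to $C'(p)$. Then a run of length at most $NM^{|H|+1}$ leads from $C$ to $C'$. Further, $C|_{H'}\Rightarrow_AC'|_{H'}$ for every $H'\supseteq H$.*

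*Proof.* Choose the $A$-paths simple, so that they have at most $N(M-1)$ moves in total. Before each move, take $H$ to a configuration of the cycle that displays the required label, if there is one. At the end, take $H$ to $C'|_H$. These are at most $N(M-1)+1$ trips of fewer than $M^{|H|}$ steps each, which gives the bound. For the last claim, move only the processes of $H'$ and insert one traversal of the cycle. ∎

**Lemma 9.** *Let $\rho$ be a run from $C$ to $C'$, and let $K\subseteq V$. Let $B\subseteq F$ satisfy $|V_b(\rho)\setminus K|\ge k$ for all $b\in B$. Then there are a set $Z\subseteq V\setminus K$ with $|Z|\le k$, and a run of $K\cup Z$ from $C|_{K\cup Z}$ to a configuration $D$, such that:*

1. *$D|_K=C'|_K$;*
2. *each $z\in Z$ visits $D(z)$ in $\rho$;*
3. *in $D$, the processes of $Z$ display all features of $B$.*

*Proof.* Let $\rho$ be $C_0,\dots,C_T$, where step $i$ leads from $C_{i-1}$ to $C_i$. Form a bipartite multigraph between $V\setminus K$ and $F$. It has an edge $(z,a,i)$, with *time* $i$, whenever $C_i(z)$ displays $a$.

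Run the Gale–Shapley algorithm [14]. Each feature, whenever it is unmatched, proposes its next edge in order of increasing time. Each process holds an edge of maximal time among those proposed to it and rejects the rest. In the final matching, every edge $(z,a,i)$ satisfies
$$z\text{ is matched at a time}\ge i,\quad\text{or}\quad a\text{ is matched at a time}\le i.\tag{$*$}$$
Indeed, the first alternative holds if the edge was ever proposed, and the second holds otherwise.

Let $Z$ be the set of matched processes, and let $\tau(z)$ be the time at which $z$ is matched. Keep all steps of $\rho$ taken by $K$. For each $z\in Z$, keep its steps with index at most $\tau(z)$. Drop all other steps.

We check that each retained step is enabled. Suppose that step $i$ is taken by $p$, and that its label $a$ is displayed by $y\ne p$ in $C_{i-1}$. If $y\in K$, or if $y\in Z$ and $\tau(y)\ge i-1$, then $y$ is in the same local state in the new run. Otherwise, by $(*)$, the feature $a$ is matched to some $z$ with $\tau(z)\le i-1$. This process has already stopped in a state displaying $a$. It differs from $p$, because $p$ is still moving.

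Properties 1 and 2 are clear. If some $b\in B$ were unmatched, then by $(*)$ at least $k$ processes would be matched to the other $k-1$ features. This is impossible, so property 3 holds. ∎

Next we apply this lemma forwards at the beginning of a run and backwards at its end, and connect the two pieces.

**Lemma 10.** *Let $\rho=\rho_1\rho_2\rho_3$ be a run from $C$ to $C'$, and let $K\subseteq V$. Let $A=A(\rho)$, and let $B$ be the set of features displayed in $\rho$ by processes outside $K$. Assume that:*

1. *$|V_b(\rho_1)\setminus K|\ge2k$ and $|V_b(\rho_3)\setminus K|\ge2k$ for all $b\in B$;*
2. *$A(\rho_2)=A$, and the first and last configurations of $\rho_2$ agree on $K$.*

*Then $C|_H\Rightarrow_AC'|_H$ for some $H$ with $|H|\le|K|+2k$.*

*Proof.* Let $X$ be the configuration of $K$ at both ends of $\rho_2$. Apply Lemma 9 to $\rho_1$, $K$ and $B$, obtaining $Z_1$ and $D_1$. Then apply it to the reversal of $\rho_3$, with $K\cup Z_1$ and $B$. This is allowed because $|Z_1|\le k$. We obtain a set $Z_2$ disjoint from $K\cup Z_1$, and a configuration $D_2$ of $H=K\cup Z_1\cup Z_2$ with $D_2\xrightarrow{*}C'|_H$. On $K\cup Z_1$, the configuration $D_2$ agrees with the start of $\rho_3$. In $D_2$, the processes of $Z_2$ display $B$.

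Suppose that $K$ is at $X$ and that some resting processes outside $K$ display $B$. Then $K$ can perform its steps of $\rho_2$, since every label it needs is displayed within $K$ or belongs to $B$. This is a cycle displaying all of $A$, because only $K$ displays $A\setminus B$ in $\rho_2$. While the cycle is repeated, any further process can follow any $A$-path.

Now run $H$ from $C|_H$ in four phases.

1. Take $K\cup Z_1$ to $D_1$.
2. With $Z_1$ at rest, repeat the cycle at least once, and move each $z\in Z_2$ from $C(z)$ to $D_2(z)$.
3. With $Z_2$ at rest, repeat the cycle, and move each $z\in Z_1$ from $D_1(z)$ to $D_2(z)$.
4. Go from $D_2$ to $C'|_H$.

The $A$-paths in phases 2 and 3 are parts of the paths that these processes follow in $\rho$. The required cycle of $H$ is obtained by making the first repetition in phase 2 with $Z_2$ also at rest. ∎

### 4.2 Bounding the Length of Runs

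**Theorem 11.** *If $C\xrightarrow{*}C'$ in an observation system, then some run from $C$ to $C'$ has length at most $NM^{12k^3}$.*

*Proof.* For a run $\rho$ and $K\subseteq V$, let $B(\rho,K)$ be the set of features displayed in $\rho$ by processes outside $K$. Call $(\rho,K)$ *admissible* if $|K|\le2k\,(k-|B(\rho,K)|)$. Its *rank* is $|A(\rho)|+|B(\rho,K)|$. Put
$$f(r)=N\,M^{2k^2+2k+2}\,M^{r(2k^2+1)} .$$
We prove by induction on $r$ that if $(\rho,K)$ is admissible and has rank at most $r$, then some run with the same endpoints has fewer than $f(r)$ steps. The theorem follows, because $(\rho,\emptyset)$ is admissible of rank at most $2k$, and $f(2k)\le NM^{12k^3}$.

Write $B=B(\rho,K)$ and $m=M^{|K|}\le M^{2k^2}$. Call a segment $\sigma$ of $\rho$ *rich* if $A(\sigma)=A(\rho)$ and $|V_b(\sigma)\setminus K|\ge2k$ for all $b\in B$. A segment containing a rich segment is rich.

**Case 1:** $\rho$ is a concatenation of $m+2$ rich segments, which may be empty. This is always so in rank 0. Two of the $m+1$ inner boundaries agree on $K$. Cutting $\rho$ at these two points gives the hypotheses of Lemma 10. By Lemma 8, there is a run of length at most $NM^{2k^2+2k+1}<f(r)$.

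**Case 2:** there is no such decomposition. Then no empty segment is rich. Cut off shortest rich prefixes for as long as possible. This can happen at most $m+1$ times, and the remainder is not rich. Each of these prefixes is a non-rich segment followed by one step. So $\rho$ consists of at most $m+2$ non-rich segments separated by single steps.

Let $\sigma$ be one of these segments. If $A(\sigma)\neq A(\rho)$, then $(\sigma,K)$ is admissible and has smaller rank. Otherwise some $b\in B$ satisfies $|V_b(\sigma)\setminus K|<2k$. Put $K'=K\cup V_b(\sigma)$. Then $B(\sigma,K')\subseteq B\setminus\{b\}$, so $(\sigma,K')$ is admissible and has smaller rank.

By induction, each segment can be replaced by one with fewer than $f(r-1)$ steps. The resulting run has fewer than $(m+2)f(r-1)\le f(r)$ steps. ∎

### 4.3 Certifying Liveness

Short runs certify membership in $pre^*(\mathcal S)$. Membership in $\mathit{Live}_b$ involves a universal quantifier over runs. We now remove this quantifier for bottom configurations.

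**Definition 12.** A cycle $\rho$ at $C$ is *exhaustive* if $V_a(\sigma)\subseteq V_a(\rho)$ for every feature $a$ and every run $\sigma$ from $C$.

A *trap* is a triple $(K,B,A)$ with $K\subseteq V$ and $B\subseteq A\subseteq F$. A configuration $D$ is *caught* in it if the following hold.

- **(T1)** For every $p\notin K$, all local states reachable from $D(p)$ by $A$-paths display only features of $B$.
- **(T2)** All configurations of $K$ reachable from $D|_K$, when transitions with labels in $B$ may be taken without observation, display only features of $A$.

A caught configuration displays only features of $A$, and the processes outside $K$ display only features of $B$. So every step from it preserves (T1) and (T2). Hence no feature outside $A$ is ever displayed again.

Every bottom configuration has an exhaustive cycle of length at most $2kN^2M^{12k^3}$. Indeed, for each of the at most $kN$ relevant pairs $(p,a)$, go to a configuration in which $p$ displays $a$ and come back, using Theorem 11.

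**Lemma 13.** *Let $\rho$ be an exhaustive cycle at $C$, and let $A=A(\rho)$.*

*(a) $C$ is caught in a trap $(K,B,A)$ with $|K|\le2k^2$.*

*(b) If $C\xrightarrow{*}C'$, then $C|_H\Rightarrow_AC'|_H$ for some $H$ with $|H|\le2k^2+2k$.*

*Proof.* Start with $K=\emptyset$. While some feature $b$ satisfies $0<|V_b(\rho)\setminus K|<2k$, add $V_b(\rho)$ to $K$. Each feature is used at most once, so in the end $|K|\le2k^2$. Let $B$ be the set of $b$ with $V_b(\rho)\not\subseteq K$. Then $|V_b(\rho)\setminus K|\ge2k$ for all $b\in B$.

(a) By Lemma 9, $C$ reaches a configuration that agrees with $C$ on $K$ and in which processes outside $K$ display $B$. If these processes rest, every run considered in (T2) can really be performed. Since $\rho$ is exhaustive, such a run displays only features of $A$.

For (T1), let $p\notin K$, and apply Lemma 9 with $K\cup\{p\}$. We reach a configuration that agrees with $C$ on $K\cup\{p\}$ and in which other processes display $B$. While these rest, $K$ can repeat its steps of $\rho$, displaying $A\setminus B$. So $p$ can follow any $A$-path from $C(p)$. If it then displays $a$, we have $p\in V_a(\rho)$, and so $a\in B$.

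(b) Let $\sigma$ lead from $C$ to $C'$. Apply Lemma 10 with $\rho_1=\rho_2=\rho$ and $\rho_3=\rho\sigma$. Since $\rho$ is exhaustive, the sets $A$ and $B$ of that lemma are the present ones. ∎

**Proposition 14.** *Given an observation system, a cycle $\rho$ at $C$, and $U\subseteq F$, the following can be decided in time polynomial in the length of $\rho$ and in $(NM)^{k^2}$:*

*(a) whether $\rho$ is exhaustive;*

*(b) if it is, whether every configuration reachable from $C$ can reach a configuration displaying a feature of $U$.*

*Proof.* (a) Apply Lemma 9 with $K=\{p\}$ and $B=\emptyset$. It shows that if $p$ can display $a$ in a run from $C$, then it can do so in a subsystem of at most $k+1$ processes. We explore all these subsystems.

(b) Let $A=A(\rho)$. We claim that the property fails iff there are a set $H$ with $|H|\le4k^2+2k$, a trap $(K',B',A')$ with $K'\subseteq H$ and $A'\cap U=\emptyset$, and a configuration $D$, such that:

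1. $C|_H\Rightarrow_AD|_H$;
2. every $p\notin H$ has an $A$-path from $C(p)$ to $D(p)$;
3. $D$ is caught in $(K',B',A')$.

If these exist, then $C\xrightarrow{*}D$ by Lemma 8, and no feature of $U$ can be displayed from $D$.

Conversely, suppose that the property fails. Then $C$ reaches a bottom configuration $D$ from which no feature of $U$ can be displayed. Apply Lemma 13(a) to an exhaustive cycle at $D$ to obtain the trap, with $|K'|\le2k^2$. Apply Lemma 13(b) to $\rho$ to obtain a set $H_0$ with $C|_{H_0}\Rightarrow_AD|_{H_0}$. Every process follows an $A$-path from $C$ to $D$, because $\rho$ is exhaustive. So, by the last part of Lemma 8, we can take $H=H_0\cup K'$. This proves the claim.

To test the condition, enumerate $H$, the trap, and $D|_H$. There are $(NM)^{O(k^2)}$ choices. Condition 1, (T2), and (T1) for the processes in $H$ are searches in graphs with at most $M^{|H|}$ vertices. What remains is a separate requirement on each $p\notin H$: some local state reachable from $C(p)$ by an $A$-path must satisfy (T1). This is checked in the local graph of $p$. ∎

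## 5 An Algorithm for Deciding Well Specification

We return to IO protocols with data.

### 5.1 Small Configurations

An *interval predicate* [5, 7] is a boolean combination of statements of the form "there are pairwise distinct data $x_1,\dots,x_m$ such that $C(x_j)(q)\in J_{j,q}$ for all $j$ and $q$". The intervals $J_{j,q}$ may be unbounded, and they are listed with their endpoints in binary. A *generalized reachability expression* (GRE) [5] is built from interval predicates by union, complement, $pre^*$ and $post^*$. By Proposition 1, the witnesses are described by a GRE of polynomial size.

We need the fact, from [5], that a nonempty GRE contains a configuration of exponential size. We include a proof to keep the paper self-contained.

**Lemma 15.** *Let $m\ge M$. Consider a run of an observation system, and a class of at least $Mm$ identical processes with at most $M$ local states that all start in the same local state. Change the size of the class to any number that is at least $Mm$. Then the new system has a run in which all other processes end as before, and in which the number of class members ending in any given local state is either unchanged or at least $m$ in both runs.*

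*Proof.* Group the members by their final state, and call a group *large* if it has at least $m$ members. There is a large group, and there are at most $M$ groups. So we can reach the new total by resizing only large groups, keeping each of size at least $m$.

Rebuild each large group as follows. For every local state $u$ that the group visits, create one process. It copies the first member to reach $u$, waits in $u$ until the last moment at which a member is in $u$, and from then on copies that member. This needs at most $M\le m$ processes. The remaining processes copy an arbitrary member.

If a member was observed in $u$ during some step, then the process created for $u$ rests in $u$ during that step. So all copies of the step can be performed one after another. ∎

**Proposition 16** ([5])**.** *There is a polynomial $p$ such that every nonempty GRE of size $s$, over a protocol with $n$ states, contains a configuration with at most $2^{p(n+s)}$ agents.*

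*Proof.* To *truncate* a multiset at $h$ is to take its pointwise minimum with $h$. Write $C\approx_{h,w}D$ if, for every nonempty multiset $v$, the numbers of data whose multiset truncates to $v$ at $h$ are equal in $C$ and $D$, or are both at least $w$. Call a set *$(h,w)$-invariant* if it is a union of classes of $\approx_{h,w}$.

Invariance is preserved by boolean operations and by increasing $h$ or $w$. An interval predicate is invariant as soon as $h$ exceeds its finite endpoints and $w$ is at least its number of quantified data. We always take $h\ge\max\{n,2\}$ and $w\ge2$.

**Claim.** If $\mathcal S$ is $(h,w)$-invariant, then $pre^*(\mathcal S)$ and $post^*(\mathcal S)$ are $(h',w')$-invariant, where $h'=nh$, $M=(nh'+1)^n$ and $w'=M\max\{M,w\}$.

By reversal, it suffices to treat $pre^*$. First regard the agents as the processes of an observation system, in which an agent with datum $x$ and state $q$ displays the feature $(q,x)$. Agents with the same datum are identical processes with $n$ local states. Applying Lemma 15 with $m=h$ to each datum and starting state gives the following.

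(†) Suppose that two configurations agree, datum by datum, after truncation at $h'$. Then every run from one is matched by a run from the other such that the final configurations agree, datum by datum, after truncation at $h$.

Let $C\approx_{h',w'}D$ and $C\xrightarrow{*}C'\in\mathcal S$. Let $\hat C$ and $\hat D$ be obtained by truncating every datum at $h'$. By (†), $\hat C$ reaches some $\hat C'\approx_{h,w}C'$. Now regard the data of $\hat C$ as processes. They have at most $M$ local states each. Applying Lemma 15 with $m=\max\{M,w\}$ to each starting multiset shows that $\hat D$ reaches some $\hat D'\approx_{h,w}\hat C'$. By (†) again, $D$ reaches some $D'\approx_{h,w}\hat D'$. So $D'\in\mathcal S$, which proves the claim.

After at most $s$ applications of the claim, $\log h$ and $\log w$ are still polynomial in $n+s$. Finally, every class of $\approx_{h,w}$ contains a configuration with at most $w(h+1)^n$ data and at most $nh$ agents per datum. ∎

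### 5.2 The Algorithm

**Theorem 17.** *The well specification problem for IO protocols with data is coNEXPTIME-complete.*

*Proof.* We give a nondeterministic exponential-time algorithm that accepts the ill-specified protocols. By Proposition 16, such a protocol has a witness with $2^{n^{O(1)}}$ agents. The observation system of such a configuration has $N,M\le2^{n^{O(1)}}$ and $k=n$. So all bounds of Section 4 are at most $2^{n^{O(1)}}$. The algorithm proceeds as follows.

1. Guess an initial configuration $C$ within the bound of Proposition 16.
2. For $b=0,1$, guess a run of length at most $NM^{12k^3}$ from $C$ to some $C^b$.
3. For $b=0,1$, guess a cycle at $C^b$ of length at most $2kN^2M^{12k^3}$.
4. Using Proposition 14 with $U=O^{-1}(b)$, check for both $b$ that the cycle is exhaustive and that $C^b\in\mathit{Live}_b$.

If the algorithm accepts, then $C$ is a witness by Proposition 1. Conversely, a witness reaches bottom configurations $C^b\in\mathit{Has}_b$, and these belong to $\mathit{Live}_b$. The required runs exist by Theorem 11, and the required cycles by the remark after Definition 12.

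The lower bound is proved in Appendix A. ∎

### 5.3 Consequences

The *correctness problem* asks whether, for a given predicate $\varphi$, all fair executions from each initial configuration $C$ stabilize to $\varphi(C)$.

**Corollary 18.** *The correctness problem for IO protocols with data and interval predicates is coNEXPTIME-complete.*

*Proof.* The protocol is incorrect iff, for some $b$, an initial configuration $C$ with $\varphi(C)=1-b$ belongs to $pre^*(\mathit{Live}_b)$. These configurations are described by a GRE of polynomial size. So the algorithm of Theorem 17 applies, with a single value of $b$. An interval predicate can be evaluated on $C$ in exponential time by trying all tuples of data. For hardness, the protocol of Appendix A computes the constant 0 whenever it is well-specified. ∎

Let AEXP(poly) be the class of problems decided by alternating Turing machines in time $2^{n^{O(1)}}$ with polynomially many alternations. It is closed under complement and contained in EXPSPACE.

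**Corollary 19.** *Emptiness of GREs over IO protocols with data is AEXP(poly)-complete.*

*Proof.* To decide nonemptiness, guess a configuration within the bound of Proposition 16, and evaluate the expression from the top down. For a union, guess an operand. For $pre^*$ or $post^*$, guess a run forwards or backwards. By Theorem 11, a run of exponential length suffices. For a complement, exchange existential and universal choices. Evaluate interval predicates deterministically. The number of alternations is bounded by the size of the expression.

The lower bound is proved in Appendix A. ∎

## A Lower Bounds

Both reductions use the same protocol. A master broadcasts exponentially long words, and each of exponentially many workers checks one position.

**The source problem.** Fix a language in AEXP(poly). From an input $u$ we can compute in polynomial time an odd number $r$ and a number $m$, both in unary, an alphabet $\Gamma$, and a deterministic *test* with polynomially many bits of memory. Given an *address* $x\in\{0,1\}^m$, the test reads words $w_1,\dots,w_r\in\Gamma^{2^m}$ once from left to right, and then accepts or rejects. The input $u$ is in the language iff
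$$\exists w_1\,\forall w_2\cdots\exists w_r\ \ \forall x:\ \text{the test accepts at address }x.\tag{1}$$
For a language in NEXPTIME we can take $r=1$.

This is the Cook–Levin construction. The word $w_i$ lists the choices made in the $i$-th alternation block. The word $w_r$ also lists the computation table of a deterministic machine that follows these choices. The test at $x$ checks one window of this table, or one cell of its first or last row. It counts positions and stores the constantly many letters that it needs.

**Programs.** A *program* is a finite graph of locations that uses registers with finitely many values. Each edge is a skip, a blocking test $R=v$, or an assignment $R:=v$. A location with an outgoing assignment has no other outgoing edge. The following two programs have polynomial size.

The *master* has a register $\mathit{display}$, initially blank, and bits $y_1,\dots,y_m$.

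- **(M1)** For $i=1,\dots,r$, do the following. Repeat $2^m$ times: set $\mathit{display}$ to a special value *tick*, and then set it to an arbitrary letter of $\Gamma$. Afterwards pass through a location $\mathit{end}_i$, which is left by a skip.
- **(M2)** Repeat forever: assign arbitrary values to $y_1,\dots,y_m$, and go to a location $\mathit{wait}$. On seeing a worker at location $\mathit{ok}$, move to a location $\mathit{flash}$.

A *worker* has private registers and can read those of the master.

- **(W1)** Store an arbitrary address $x$.
- **(W2)** For $i=1,\dots,r$, do the following. Repeat $2^m$ times: wait until $\mathit{display}$ is *tick*, then wait until it is a letter, and feed this letter to the test. Afterwards pass through a location $\mathit{end}'_i$.
- **(W3)** If the test rejects, stop.
- **(W4)** Check $y_1=x_1,\dots,y_m=x_m$ in turn, and go to $\mathit{ok}$. This part contains no assignments. Each of its other locations, including $\mathit{ok}$, has a skip back to its first location.

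**The protocol.** The states are the locations of both programs, the pairs $(R,v)$ of a register and a value, and a state $\mathit{sink}$. The locations of one program form a *slot*, and so do the states of one register. Each slot has one input state, namely its initial location or value. Only $\mathit{flash}$ has output 1.

An edge from $\ell$ to $\ell'$ is implemented as follows.

- A skip becomes $\ell\xrightarrow{q}\ell'$ for all states $q$.
- A test $R=v$ becomes $\ell\xrightarrow{(R,v)}\ell'$.
- An assignment $R:=v$ becomes $\ell\xrightarrow{(R,v)}\ell'$, together with $(R,v')\xrightarrow{\ell}(R,v)$ for all $v'\ne v$.

Transitions that implement an access to a worker's private register have the guard $=$. The others, including $\mathit{wait}\xrightarrow{ok}\mathit{flash}$, are unguarded.

Two agents *clash* if they are in the same slot of the master, or if they have the same datum and are in the same slot of the worker. An agent can move to $\mathit{sink}$ on observing an agent with which it clashes, or an agent in $\mathit{sink}$.

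Agents leave their slots only for $\mathit{sink}$. So if an initial configuration contains a clash, then in every reachable bottom configuration all agents are in $\mathit{sink}$. If it contains no clash, then $\mathit{sink}$ is never occupied. In that case the protocol runs at most one master, and at most one worker per datum. The programs are executed faithfully, except that an access to a register without an agent blocks.

The workers cannot misread the broadcast:

(‡) If a worker has read $j$ letters at a moment when the master has written at most $j$ letters, then it has read exactly the letters written.

Indeed, the worker sees a tick between any two letters that it reads. So its $j$ readings come from $j$ different writes, in order. Conversely, if all registers are present, then any word can be delivered to all workers by letting them proceed in lockstep with the master.

**Hardness in Theorem 17.** Take an NEXPTIME-complete language and $r=1$. We show that the protocol is ill-specified iff (1) holds.

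Suppose that (1) holds. Start with one agent in each slot of the master and, for each of $2^m$ data, one agent in each slot of the worker. Let the workers choose all the addresses, deliver a suitable word $w_1$, and let all workers enter (W4).

From every configuration reachable afterwards, the master can proceed to $\mathit{wait}$. The worker with address $y$ can then restart (W4) and reach $\mathit{ok}$, and the master can enter $\mathit{flash}$. So we have reached $\mathit{Live}_1$. We have also reached $\mathit{Live}_0$, because agents in register slots always have output 0. By Proposition 1, the protocol is ill-specified.

Suppose that (1) fails. Assume, for a contradiction, that a bottom configuration $C$ with an agent in $\mathit{flash}$ is reachable from an initial configuration. That initial configuration has no clash. The master has written a complete word $w_1$ and has been through (M2), so the registers $y_1,\dots,y_m$ are present.

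Choose an address $x$ at which the test rejects $w_1$. By (‡), no worker with address $x$ ever enters (W4). From $C$, let the master set $y$ to $x$ and go to $\mathit{wait}$. Then let all workers in (W4) return to its first location. As long as the master waits, $y$ does not change, so no worker reaches $\mathit{ok}$. Hence the master waits forever and $C$ cannot be reached again, a contradiction. So all fair executions stabilize to 0. ∎

**Hardness in Corollary 19.** Let $r$ be arbitrary. Let $\mathit{Start}$ be the set of initial configurations without clashes in which every slot of the master is occupied, and in which every datum occupies all slots of the worker or none. Let $\mathit{Done}_i$ say that the master is at $\mathit{end}_i$ and that no agent is at a worker location other than $\mathit{end}'_i$. These are interval predicates of polynomial size. Define $E_r=\mathit{Live}_1$ and
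$$E_{i-1}=\begin{cases}pre^*(\mathit{Done}_i\cap E_i)&\text{if $i$ is odd,}\\[2pt] \overline{pre^*(\mathit{Done}_i\cap\overline{E_i})}&\text{if $i$ is even.}\end{cases}$$
We show that $\mathit{Start}\cap E_0$ is nonempty iff (1) holds. Only configurations reachable from $\mathit{Start}$ matter.

By (‡), a run from $\mathit{Start}$ to $\mathit{Done}_1$ fixes the addresses and delivers some word $w_1$ to all workers. A run from $\mathit{Done}_{i-1}$ to $\mathit{Done}_i$ delivers some word $w_i$ to all workers. All choices of addresses and words are possible.

A configuration in $\mathit{Done}_r$ belongs to $\mathit{Live}_1$ iff every address is held by a worker whose test accepts. If this condition holds, argue as in the first half of the previous proof. If it fails for an address $x$, let the master set $y$ to $x$ and go to $\mathit{wait}$ before any worker moves. Then it waits forever.

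Now use downward induction on $i\ge1$. A configuration in $\mathit{Done}_i$ belongs to $E_i$ iff all addresses are present and the part of (1) after the $i$-th quantifier holds for the words delivered so far. The case $i=1$ gives the claim. ∎
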